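\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uk}{\underline{k}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{\bf Volterra's Law of Averages Fails for Most Large Solutions of the
Seasonal Predator-Prey System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the behavior of a typical large solution of Volterra's
predator-prey system with periodic or quasi-periodic coefficients. Two scalar
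logistic equations produce an explicit function $f$, and if $f\equiv1$ the
system reduces to an autonomous one. For all analytic coefficients with
$f\not\equiv1$, and for an open dense set of $C^2$ periodic coefficients, the
following hold for all initial data outside a set of density zero.
(a) The solution escapes to infinity, and its energy grows exponentially in the
number of cycles, at a rate given by a relative entropy.
(b) Volterra's law of averages fails: the time averages of both species
oscillate forever over intervals which we compute exactly.
(c) Neither species has a Lyapunov exponent, and we find the upper and lower
exponents. No smallness assumption and no Diophantine condition is needed.

\medskip
\noindent{\bf Keywords.} Predator-Prey Model, Seasonal Forcing, Law of Averages,
Escaping Orbits, Fermi Acceleration, Lyapunov Exponent.

\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 34C11, 37J25, 37D25,
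92D25.
\end{abstract}

\section{Introduction}

The system
\begin{equation}\label{LV}
\begin{cases}
\dfrac{dx}{dt}=x\,[a(t)-b(t)y],\\[2ex]
\dfrac{dy}{dt}=y\,[-c(t)+d(t)x],
\end{cases}
\qquad x(0)>0,\quad y(0)>0,
\end{equation}
is Volterra's model for a prey population $x$ and a predator population $y$.
Here $a$ is the growth rate of the prey, $c$ is the death rate of the predator,
and $b,d$ measure predation. For positive constant coefficients, Volterra
\cite{V} showed that all solutions are periodic and that the time averages of
$x$ and $y$ are $c/d$ and $a/b$, whatever the initial data. The second statement
is his law of conservation of averages, on which his explanation of the effect
of fishing rests.

In a seasonal environment the coefficients depend on time. If $a$ and $c$ have
mean values $\bar a$ and $\bar c$, the law of averages reads
\begin{equation}\label{law}
\lim_{t\to\infty}\frac1t\int_0^t d(s)x(s)\,ds=\bar c,\qquad
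\lim_{t\to\infty}\frac1t\int_0^t b(s)y(s)\,ds=\bar a .
\end{equation}
Integrating the equations for $\ln x$ and $\ln y$ gives \eqref{law} for every
solution that stays in a compact subset of the open quadrant. Many such
solutions are known for periodic coefficients. Periodic and subharmonic
solutions were obtained by Cushing \cite{Cu}, Hausrath and Man\'asevich
\cite{HM}, Ding, Huang and Zanolin \cite{DHZ}, and L\'opez-G\'omez,
Mu\~noz-Hern\'andez and Zanolin \cite{LMZ}. Hausrath \cite{Ha} found invariant
tori under weak forcing, and Pireddu and Zanolin \cite{PZ} found horseshoes
under periodic harvesting. These results concern bounded regions or special
solutions. They leave two questions open. How large is the set of solutions
that escape to infinity? Does \eqref{law} hold for a typical solution? When the
coefficients are switched at random between two values, Takeuchi et al.\
\cite{TDHS} and Hening and Strickler \cite{HS} proved that the populations
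oscillate between $0$ and $\infty$. Their arguments depend on the randomness of
the environment.

In the variables $(\ln x,\ln y)$, Eq.\ \eqref{LV} is a time-dependent
Hamiltonian system with one degree of freedom. The first question is thus a
form of Littlewood's boundedness problem, or of the problem of Fermi
acceleration. In the classical smooth models of this kind, escape is absent or
atypical. Invariant curves bound all solutions of the superlinear Duffing
equation \cite{DZ} and of the smooth periodic Fermi--Ulam model \cite{LL}. The
escaping set is null in the quasi-periodic Fermi--Ulam model \cite{KO} and for
balls bouncing in certain weak potentials \cite{Do,DS}. For a ball under gravity
it can have infinite measure \cite{Pu}, but the velocity gained per bounce is
bounded. Exponential acceleration of most orbits was predicted for non-ergodic
billiards by Shah, Turaev and Rom-Kedar \cite{STR} and by Gelfreich, Rom-Kedar
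and Turaev \cite{GRT}. It was proved by Zhou \cite{Zh} and by Karagulyan and
Zhou \cite{KZ} for resonant billiards with moving slits, whose dynamics is
discontinuous. The introduction of \cite{KZ} points out that exponentially
accelerating sets of positive measure remain hard to construct.

We answer both questions for Eq.\ \eqref{LV}. Our standing assumption is the
following.
\begin{description}
\item[(A)] The functions $a,b,c,d:\R\to\R$ are bounded. Either they are
measurable and periodic with a common period, or they are almost periodic in the
sense of Bohr. Moreover $\inf b>0$, $\inf d>0$, $\bar a>0$ and $\bar c>0$.
\end{description}
In Section 2 we attach to the coefficients a positive function $f$ and two
numbers $\chi\ge0$ and $\Lambda\ge1$. The results are these.
\begin{itemize}
\item If $f$ satisfies a non-flatness condition (B), then the escaping solutions
fill the square $(0,R)^2$ up to a proportion $O(R^{-\delta})$. The same is true
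of the sublevel sets of the energy, with the invariant measure (Theorem
\ref{main}).
\item Along these solutions the energy after $n$ cycles is $e^{\chi n+o(n)}$
with $\chi>0$. The cycles lengthen at the same rate, so the energy at time $t$
is $t^{1+o(1)}$.
\item For the same solutions both limits in \eqref{law} fail to exist. The two
averages have the sets of limit points $[\bar c/\Lambda,\bar c]$ and
$[\bar a,\Lambda\bar a]$, with $\Lambda>1$.
\item Condition (B) holds for every analytic periodic or quasi-periodic system
with $f\not\equiv1$ (Theorem \ref{analytic}), for generic $C^2$ periodic
systems, and for Volterra's fishery with a closed season.
\end{itemize}

Several tools come from earlier work. The function $f$ is built from the
explicit solution of the logistic equation, whose reciprocal satisfies a linear
equation; see Coleman \cite{Co}, and Bao, Mao, Yin and Yuan \cite[Section 4]{BMYY}
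for the version with noise and jumps and its use for Lyapunov exponents. For
constant coefficients, the division of a large cycle into slow and fast stages
is classical \cite{GV}. Treating expanding curves as probability spaces is
Dolgopyat's method of standard pairs, as used in \cite{Do,DS,KZ}. Growth rates
of relative entropy type occur in \cite{STR,GRT,KZ}.

\section{Positive Solutions and a Normal Form}

We write $M[h]$ for the mean value of a periodic or almost periodic function
$h$. The averages of $h$ over $[s,s+l]$ converge to $M[h]$ as $l\to\infty$,
uniformly in $s$, and $M[h]>0$ if $h\ge0$ does not vanish almost everywhere.
Lebesgue measure is denoted by $|\cdot|$. The letter $C$ and the symbols
$O(\cdot)$ and $\asymp$ involve positive constants that depend only on the
coefficients.

Solutions are locally absolutely continuous, and they are $C^1$ functions of the
initial data. Positive solutions exist for all $t\ge0$. Indeed, $dx/dt\le Cx$
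and $dy/dt\le C(1+x)y$, so $x$, $y$ and the derivatives of $\ln x$, $\ln y$ are
bounded on bounded intervals.

Set
\begin{equation}\label{DB}
D(t):=\int_0^\infty d(t-s)\,e^{-\int_{t-s}^ta}\,ds,\qquad
B(t):=\int_0^\infty b(t+s)\,e^{-\int_t^{t+s}c}\,ds .
\end{equation}
Thus $1/D$ solves the logistic equation $dz/dt=z(a-dz)$, and $1/B$ solves
$dz/dt=z(-c+bz)$. Define
\begin{equation}\label{fdef}
p:=\frac dD,\quad q:=\frac bB,\quad f:=\frac{p/\bar a}{q/\bar c},\quad
\Lambda:=\operatorname*{ess\,sup}f,\quad \chi:=\frac{M[p\ln f]}{\bar a}.
\end{equation}

\begin{lemma}\label{basic}
Let {\bf(A)} hold.
\begin{description}
\item[(1)] $D$ and $B$ are periodic or almost periodic, and lie between positive
constants. They are the only solutions of $dD/dt=d-aD$ and $dB/dt=cB-b$ that are
bounded on $\R$.
\item[(2)] $M[p]=\bar a$ and $M[q]=\bar c$.
\item[(3)] Unless $f=1$ almost everywhere, $f$ is not constant, $\chi>0$ and
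$\Lambda>1$.
\end{description}
\end{lemma}

\begin{proof}
We have $\bar as/2-C\le\int_{t-s}^ta\le Cs$ for all $t$ and all $s\ge0$. Hence
the first integral in \eqref{DB} converges uniformly, is bounded below, and
inherits periodicity or almost periodicity. Differentiation gives the equation
for $D$, and nonzero solutions of $dz/dt=-az$ are unbounded as $t\to-\infty$.
The function $B$ is treated in the same way.

The bounded functions $\ln D$ and $\ln B$ have derivatives $p-a$ and $c-q$,
which gives (2). By (2), $M[p/f]=\bar a=M[p]$. So a constant $f$ equals $1$, and
\[
\bar a\chi=M\big[p\,(\ln f-1+1/f)\big].
\]
The integrand is positive where $f\ne1$ and zero elsewhere. Finally
$\chi\le\ln\Lambda$.
\end{proof}

By (2), $p/\bar a$ and $q/\bar c$ are probability densities with respect to $M$,
and $\chi$ is their relative entropy. Our second assumption says that $f$ is
nowhere too flat.
\begin{description}
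\item[(B)] There is a set $\Sigma\subset\R$, with a bounded number of points in
each unit interval, outside which $a,b,c,d$ are $C^2$ with bounded first and
second derivatives. There are $C_0>0$ and $\kappa\in(0,1]$ such that
\[
\big|\{t\in[s,s+1]\setminus\Sigma:\ |df/dt|\le\varepsilon\}\big|
\le C_0\varepsilon^\kappa\qquad\text{for all }s\in\R,\ \varepsilon>0 .
\]
\end{description}
Under {\bf(A)} and {\bf(B)} we have $\chi>0$ and $\Lambda>1$, by Lemma
\ref{basic}.

Introduce a new time and new variables by
\[
\tau:=\int_0^tp(s)\,ds,\qquad X:=Dx=e^u,\qquad Y:=By=e^v .
\]
The change of time is bi-Lipschitz, and $\tau/t\to\bar a$. From now on a prime
denotes $d/d\tau$. Put
\[
m:=\bar c/\bar a,\qquad F(\tau):=f(t),\qquad
r(\tau):=\frac{q(t)}{p(t)}=\frac m{F(\tau)},\qquad g:=\frac1r .
\]

\begin{lemma}\label{normal}
Under {\bf(A)}, Eq.\ \eqref{LV} becomes
\begin{equation}\label{NF}
u'=1-r(\tau)Y,\qquad v'=X-r(\tau),
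\end{equation}
where $0<r_-\le r\le r_+<\infty$ for some constants $r_\pm$. For each continuous
$\varphi:(0,\infty)\to\R$,
\begin{equation}\label{mean}
\lim_{l\to\infty}\frac1l\int_s^{s+l}\varphi(F(\tau))\,d\tau
=\langle\varphi(F)\rangle:=\frac{M[p\,\varphi(f)]}{\bar a}
\qquad\text{uniformly in }s .
\end{equation}
In particular $\langle r\rangle=m$ and $\langle\ln F\rangle=\chi$.

If {\bf(B)} also holds, let $\Sigma_*$ be the image of $\Sigma$ in the new time.
Then $r$ and $g$ are $C^2$ outside $\Sigma_*$ with bounded first and second
derivatives, and $\{|g'|\le\varepsilon\}$ meets each unit interval in a set of
measure $O(\varepsilon^\kappa)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $du/dt=(p-a)+(a-by)=p-qY$ and
$dv/dt=(c-q)+(-c+dx)=pX-q$. Dividing by $p$ gives \eqref{NF}. The limit
\eqref{mean} follows from $d\tau=p\,dt$. Under {\bf(B)}, the equations for $D$
and $B$ show that $p$ and $q$ are $C^2$ outside $\Sigma$ with bounded
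derivatives. The last claim follows from $g'=(df/dt)/(mp)$.
\end{proof}

\begin{theorem}\label{reducible}
Let {\bf(A)} hold and $f\equiv1$. Then each positive solution stays in a compact
subset of the open quadrant and satisfies \eqref{law}.
\end{theorem}

\begin{proof}
Here $r\equiv m$, so \eqref{NF} is autonomous. Its first integral
$e^u-mu+me^v-v$ has compact level sets. Hence $\ln x$ and $\ln y$ are bounded,
and \eqref{law} follows.
\end{proof}

\section{Large Cycles and Expanding Arcs}

In this section {\bf(A)} and {\bf(B)} are assumed. Along a solution of
\eqref{NF} put
\begin{gather*}
Z:=XY,\qquad \xi:=X-v,\qquad \eta:=Y-u,\qquad H:=\xi+\eta,\\
Q(\tau):=\int_0^\tau r,\qquad \alpha:=\xi-Q(\tau),\qquad \beta:=\eta+\tau .
\end{gather*}
Eq.\ \eqref{NF} gives $\xi'=r(1-Z)$ and $\eta'=Z-1$, that is,
\begin{equation}\label{ab}
\alpha'=-rZ,\qquad \beta'=Z .
\end{equation}
So $\alpha$ and $\beta$ hardly move while one species is very rare. We also set
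\[
K:=\alpha+Q(\beta)=\xi+\int_\tau^{\tau+\eta}r,\qquad
\theta:=\beta+\ln K\quad(K>0).
\]
These will turn out to be the height and the time of the next outbreak of the
prey. Since $e^z+|z|\le C(e^z-z)$ for all real $z$,
\begin{equation}\label{Hbound}
|\xi|+|\eta|+|K|\le CH .
\end{equation}

\begin{definition}
A solution is \emph{deep} at time $s$ if $u(s),v(s)\le-\sqrt{H(s)}$.
\end{definition}

At such a time $\xi,\eta\ge\sqrt H$ and $K\asymp H$. For a $C^1$ family of
solutions with a real parameter $\lambda$, a subscript $\lambda$ denotes the
derivative in $\lambda$ at fixed $\tau$. Let $\rho:=1/(4r_+)$, so that
$g\ge4\rho$.

\subsection{One Cycle}

\begin{lemma}\label{cycle}
Let a solution be deep at time $s$, and write $K,\theta$ for $K(s),\theta(s)$.
Suppose that $K$ is sufficiently large and that
$\operatorname{dist}(\theta,\Sigma_*)>K^{-1/2}$. Let $s^+$ be any time with
\[
\rho K\le s^+-\theta\le3\rho K,
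\]
and mark values at $s^+$ by a superscript $+$. Then the following hold.
\begin{description}
\item[(1)] The solution is deep at $s^+$, and $H\asymp K$ on $[s,s^+]$. If the
polar angle of $(u,v)$ starts in $(\pi,3\pi/2)$, then it stays in
$(\pi,7\pi/2)$ and ends in $(3\pi,7\pi/2)$.
\item[(2)] $\alpha^+=-Q(\theta)+O(\ln K)$ and
$\beta^+=\theta+Kg(\theta)+O(\ln K)$.
\item[(3)] On $[s,\theta-C\ln K]$ we have $X,Y\le1$ and
$(\alpha,\beta)=(\alpha(s),\beta(s))+O(1)$. On $[\theta+C\ln K,s^+]$ we have
$X,Y\le1$ and $(\alpha,\beta)=(\alpha^+,\beta^+)+O(1)$.
\item[(4)] If the solution belongs to a $C^1$ family and
$|\alpha_\lambda(s)|\le|\beta_\lambda(s)|\neq0$, then
\[
\beta^+_\lambda=\big(Kg'(\theta)+O(\ln K)\big)\beta_\lambda(s),\qquad
|\alpha^+_\lambda|\le C|\beta_\lambda(s)| .
\]
\end{description}
\end{lemma}

\begin{proof}
Call a time interval \emph{quiet} if its length is $O(K)$ and on it $X+Y=O(K)$
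and $Z=O(K^{-6})$. From $\alpha_\lambda=Xu_\lambda-v_\lambda$ and
$\beta_\lambda=Yv_\lambda-u_\lambda$ we get, when $Z\ne1$,
\[
Z_\lambda=Z(u_\lambda+v_\lambda)
=\frac Z{Z-1}\big[(1+Y)\alpha_\lambda+(1+X)\beta_\lambda\big].
\]
By \eqref{ab} and Gronwall's inequality, over a quiet interval
\begin{equation}\label{quiet}
\begin{gathered}
(\alpha,\beta)\text{ changes by }O(K^{-5}),\\
(\alpha_\lambda,\beta_\lambda)\text{ is multiplied by a matrix }
\mathrm{Id}+O(K^{-4}).
\end{gathered}
\end{equation}
For (4) we normalize $\beta_\lambda(s)=1$.

\medskip
\noindent\emph{Step 1: growth of the prey.}
We have $Y(s)<K^{-8}$. Let $\tau_1$ be the first time after $s$ at which
$Y=K^{-8}$ or $\tau=\theta+1$. Since $u=Y+\tau-\beta$ and $\beta$ is increasing,
$X\le e^2K$ on $[s,\tau_1]$. Also $\theta+1-s=\eta(s)+\ln K+1=O(K)$. So
$[s,\tau_1]$ is quiet, and on it
\begin{equation}\label{step1}
X=Ke^{\tau-\theta}\big(1+O(K^{-5})\big),\qquad
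v=X-\xi(s)-Q(\tau)+Q(s)+O(K^{-5}).
\end{equation}
For $\tau\le\beta(s)$ this gives $X\le2$ and $v\le3-\sqrt{H(s)}<-8\ln K$. Hence
$\tau_1>\beta(s)$. For $\beta(s)\le\tau\le\tau_1$ we have
$\xi(s)+Q(\tau)-Q(s)=K+O(\ln K)$, and therefore
\[
v=K(e^{\tau-\theta}-1)+O(\ln K).
\]
The right side would be positive at $\tau=\theta+1$. Consequently
$v(\tau_1)=-8\ln K$, and
\begin{equation}\label{tau1}
\tau_1=\theta+O(K^{-1}\ln K),\qquad X(\tau_1)=K+O(\ln K),\qquad
Y(\tau_1)=K^{-8}.
\end{equation}
On $[s,\tau_1]$ the quantity $\alpha+Q(\beta)$ equals $K+o(1)$, so
$H\ge K/C$ by \eqref{Hbound}. Both $\xi=\alpha+Q(\tau)$ and $\eta=\beta-\tau$
are at most $CK$ there, so $H\asymp K$. The first half of (3) follows from
\eqref{step1}. By \eqref{quiet},
\begin{equation}\label{var1}
\beta_\lambda(\tau_1)=1+O(K^{-4}),\qquad |\alpha_\lambda(\tau_1)|\le2 .
\end{equation}

\noindent\emph{Step 2: the outbreak.}
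On the window $|\tau-\theta|\le K^{-1/2}$ the function $r$ is $C^2$. There put
\[
S:=X+rY,\quad \ell:=\ln S,\quad \sigma:=\ln\frac{rY}X,\quad
w:=\frac{e^\sigma}{1+e^\sigma},\quad \psi:=1+r-\frac{r'}r .
\]
Then $X=S(1-w)$ and $rY=Sw$. By \eqref{NF}, $S'=X+(r'-r^2)Y$, and so
\begin{equation}\label{fast}
\ell'=1-\psi w,\qquad \sigma'=S-\psi .
\end{equation}
At $\tau_1$ we have $S=K+O(\ln K)$ and $\sigma=-9\ln K+O(1)$. As $\ell'$ is
bounded, $S=K(1+o(1))$ and $\sigma'\ge K/2$ in the window. Thus $\sigma$ reaches
$9\ln K$ at a time $\tau_2=\tau_1+O(K^{-1}\ln K)$. On $[\tau_1,\tau_2]$ we have
$S=K+O(\ln K)$ and $|u|+|v|=O(\ln K)$, whence $H\asymp K$. At $\tau_2$,
\begin{equation}\label{tau2}
\begin{gathered}
X\asymp K^{-8},\qquad Y=Kg(\theta)+O(\ln K),\\
\alpha=-Q(\theta)+O(\ln K),\qquad \beta=\theta+Kg(\theta)+O(\ln K).
\end{gathered}
\end{equation}

To follow the variation through the outbreak, we compare solutions at equal
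values of $\sigma$. Define
\[
T:=-\sigma_\lambda/\sigma',\qquad L:=\ell_\lambda+\ell'T .
\]
From \eqref{fast} we have $\sigma_\lambda'=S\ell_\lambda$,
$\sigma''=S\ell'-\psi'$, $\ell_\lambda'=-\psi w(1-w)\sigma_\lambda$ and
$\ell''=-\psi'w-\psi w(1-w)\sigma'$. Hence
\begin{equation}\label{TL}
T'=\frac{\psi'T-SL}{S-\psi},\qquad L'=-\psi'wT+(1-\psi w)T' .
\end{equation}
This is a linear system whose coefficients are bounded uniformly in $K$. Next,
\[
\xi=e^\ell(1-w)-\ell-\ln w+\ln r,\qquad
\eta=e^\ell w/r-\ell-\ln(1-w).
\]
The operator $\partial_\lambda+T\,d/d\tau$ sends $\sigma$ to $0$, $\ell$ to $L$
and $\tau$ to $T$. Applying it, and using $\xi'=r(1-Z)$ and $\eta'=Z-1$, we
obtain the exact identities
\begin{equation}\label{exact}
\begin{split}
\alpha_\lambda&=(X-1)L+\big(r'/r-r+rZ\big)T,\\
\beta_\lambda&=(Y-1)L+\big(1-Z+g'\,rY\big)T .
\end{split}
\end{equation}
At $\tau_1$, they give $L=O(1/K)$ and $T=1+O(1/K)$, by \eqref{tau1} and
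\eqref{var1}. By \eqref{TL}, at $\tau_2$ we have $L=O(K^{-1}\ln K)$ and
$T=1+O(K^{-1}\ln K)$. Since $rY=K+O(\ln K)$ at $\tau_2$, \eqref{exact} yields
\begin{equation}\label{var2}
\alpha_\lambda(\tau_2)=O(1),\qquad
\beta_\lambda(\tau_2)=Kg'(\theta)+O(\ln K).
\end{equation}

\noindent\emph{Step 3: decline of the predator.}
Let $\tau_3$ be the first time after $\tau_2$ at which $X=K^{-7}$ or
$\tau=s^+$. On $[\tau_2,\tau_3]$ we have $v'\le-r_-/2$. So $Y$ decreases and the
interval is quiet. By \eqref{tau2}, on it
\[
\eta=\beta-\tau\ge Kg(\theta)-3\rho K-O(\ln K)\ge\rho K/2 .
\]
As long as $Y\ge1/r_-$ we have $u'\le0$, so $X\le X(\tau_2)<K^{-7}$. Afterwards
$u=Y-\eta\le1/r_--\rho K/2$. Therefore $\tau_3=s^+$.

Now (2) and (4) follow from \eqref{quiet}, \eqref{tau2} and \eqref{var2}. The
bound $v'\le-r_-/2$ gives the second half of (3). On $[\tau_2,s^+]$ we have
$\eta\asymp K$ and $\xi=O(K)$, so $H\asymp K$ by \eqref{Hbound}. At $s^+$ both
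$u$ and $v$ are at most $-K/C$, so the solution is deep.

Finally, $v<0$ on $[s,\tau_1]$, $\max(u,v)>0$ on $[\tau_1,\tau_2]$, and $u<0$ on
$[\tau_2,s^+]$. On these intervals the polar angle therefore stays in
$(\pi,2\pi)$, $(3\pi/2,3\pi)$ and $(5\pi/2,7\pi/2)$ respectively. This completes
the proof of (1).
\end{proof}

By (2), $K^+=\int_\theta^{\theta+Kg(\theta)}r+O(\ln K)$. Together with
\eqref{mean} and $mg=F$, this gives
\begin{equation}\label{mult}
K^+=\big(F(\theta)+o(1)\big)K,\qquad
\theta^+-\theta=\big(1+o(1)\big)K^+/m,
\end{equation}
uniformly as $K\to\infty$. So each cycle multiplies $K$ by the value of $F$ at
the time of the outbreak. We next show that this time is almost uniformly
distributed.

\subsection{Admissible Arcs}

\begin{definition}
Consider a $C^1$ family of solutions indexed by $\lambda$ in a compact interval
$I$. We call $I$ an \emph{admissible arc} at time $s$, of \emph{size}
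$k:=\min_IK$, if at time $s$ all its solutions are deep,
$|\alpha_\lambda|\le|\beta_\lambda|\ne0$ on $I$, and
\[
k^{1/5}\le|\theta(I)|\le k^{3/5}.
\]
Its \emph{distortion} is $\Delta:=\osc_I\ln|\beta_\lambda(s)|$, where $\osc$
means maximum minus minimum.
\end{definition}

The inequality $|\alpha_\lambda|\le|\beta_\lambda|\neq0$ makes $K$ a Lipschitz
function of $\beta$, with constant $1+r_+$. Hence on an admissible arc
\begin{equation}\label{arc}
\theta_\lambda=\big(1+O(1/k)\big)\beta_\lambda\ \text{ a.e.},\qquad
K=k+O(k^{3/5}).
\end{equation}

\begin{lemma}\label{cut}
Let $I$ be an admissible arc of sufficiently large size $k$ and of distortion
$\Delta\le1$. For each continuous $\varphi$ there is a constant $C_\varphi$ such
that
\begin{equation}\label{equi}
\Big|\frac1{|I|}\int_I\varphi\big(F(\theta(\lambda))\big)\,d\lambda
-\langle\varphi(F)\rangle\Big|\le C_\varphi\Delta+o(1).
\end{equation}
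Moreover, $I$ can be cut into finitely many intervals of length at most $|I|/2$,
some of which are called \emph{good}, with the following properties.
\begin{description}
\item[(1)] The intervals that are not good have total length at most
$Ck^{-\kappa/4}|I|$.
\item[(2)] Each good interval $J$ is an admissible arc at some time $s_J$, and
Lemma \ref{cycle} applies to every $\lambda\in J$ with $s^+=s_J$. The size $k_J$
of this arc satisfies
\begin{equation}\label{child}
k_J=\big(F(\theta(\lambda))+o(1)\big)k\quad(\lambda\in J),
\end{equation}
and $\osc_J\ln|\beta_\lambda^+/\beta_\lambda(s)|\le Ck^{-1/4}$.
\end{description}
The terms $o(1)$ tend to $0$ as $k\to\infty$, uniformly over all such arcs.
\end{lemma}

\begin{proof}
By \eqref{arc}, the map $\theta$ carries normalized Lebesgue measure on $I$ to a
measure on $\theta(I)$ with density
\begin{equation}\label{dens}
\big(1+O(\Delta)+O(1/k)\big)\big/|\theta(I)| ,
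\end{equation}
and this density is at most $C/|\theta(I)|$. Since $|\theta(I)|\ge k^{1/5}$,
\eqref{equi} follows from \eqref{mean}.

Cut $\theta(I)$ into intervals with lengths in $[k^{-1/2},2k^{-1/2}]$, and cut
$I$ accordingly. The pieces of $I$ have length at most $Ck^{-7/10}|I|\le|I|/2$.
Call a piece $J$ good if
\[
\operatorname{dist}(\theta(J),\Sigma_*)>k^{-1/2}\quad\text{and}\quad
|g'|\ge k^{-1/4}\ \text{on }\theta(J).
\]
If $J$ is not good, then either $\theta(J)$ lies within distance $3k^{-1/2}$ of
$\Sigma_*$, or $|g'|\le2k^{-1/4}$ on all of $\theta(J)$, because $g''$ is
bounded. Lemma \ref{normal} and \eqref{dens} now give (1).

For a good $J$ choose $\lambda_J\in J$ and put $s_J:=\theta(\lambda_J)+2\rho k$.
By \eqref{arc}, Lemma \ref{cycle} applies to all $\lambda\in J$ with $s^+=s_J$.
It gives
\[
\beta^+_\lambda/\beta_\lambda(s)=Kg'(\theta)+O(\ln K),
\]
which lies between $k^{3/4}/2$ and $Ck$ in modulus. Over $J$, the relative
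variation of $K$ is $O(k^{-2/5})$ and that of $g'(\theta)$ is $O(k^{-1/4})$. The
error term has relative size $O(k^{-3/4}\ln k)$. This proves the bound on the
oscillation.

We also get $|\alpha_\lambda^+|\le C|\beta_\lambda(s)|\le|\beta^+_\lambda|$. The
length of $\beta^+(J)$, and hence that of $\theta^+(J)$, lies between
$k^{1/4}/C$ and $Ck^{1/2}$. Since $K^+\asymp k$, the arc $J$ is admissible at
time $s_J$. Finally, \eqref{child} follows from \eqref{mult} and from
\eqref{arc} applied to both arcs.
\end{proof}

\section{Escape, Time Averages and Lyapunov Exponents}

\subsection{Growth Along an Admissible Arc}

We need two standard facts about martingales.

\begin{lemma}\label{mart}
Let $(\cF_n)$ be a filtration on a probability space.
\begin{description}
\item[(1)] If the variables $\zeta_n$ are uniformly bounded and $\zeta_n$ is
$\cF_{n+1}$-measurable, then
$n^{-1}\sum_{j<n}(\zeta_j-\EE[\zeta_j|\cF_j])\to0$ a.s.
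\item[(2)] Let $\mathcal B_n\in\cF_n$ and $\mathcal C_n\in\sigma(\bigcup_j\cF_j)$.
Suppose that there is $\varepsilon>0$ such that
$\PP(\mathcal C_n|\cF_n)\ge\varepsilon$ on $\mathcal B_n$ for all large $n$.
Then, almost surely, infinitely many $\mathcal C_n$ occur if infinitely many
$\mathcal B_n$ do.
\end{description}
\end{lemma}

Part (1) is the strong law for martingales with bounded increments \cite{HH}.
Part (2) follows by applying L\'evy's zero-one law to
$\bigcup_{j\ge n_0}\mathcal C_j$ for each $n_0$.

\begin{lemma}\label{walk}
Let {\bf(A)} and {\bf(B)} hold. There is $\delta_0>0$ with the following
property. Let $I_0$ be an admissible arc at time $s_0$, of sufficiently large
size $k_0$ and of distortion at most $k_0^{-1/4}$. Then for every
$\lambda\in I_0$ outside a set of measure $Ck_0^{-\delta_0}|I_0|$ there are
times $s_0<s_1<\cdots$ such that Lemma \ref{cycle} applies to each
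$[s_n,s_{n+1}]$, and $K_n:=K(s_n)$, $\theta_n:=\theta(s_n)$ satisfy
\begin{equation}\label{rates}
\lim_{n\to\infty}\frac{\ln K_n}n=\lim_{n\to\infty}\frac{\ln\theta_n}n=\chi,
\qquad \limsup_{n\to\infty}\frac{\theta_{n+1}}{\theta_n}=\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: generations of arcs.}
Put $\uk_n:=k_0^{1/2}e^{\chi n/4}$. Generation $0$ consists of $I_0$. Generation
$n+1$ consists of those good subintervals $J$ of arcs of generation $n$ for
which $k_J\ge\uk_{n+1}$, each taken at its time $s_J$. By Lemma \ref{cut} and
induction, the largest distortion $\Delta_n$ in generation $n$ satisfies
\begin{equation}\label{dist}
\Delta_n\le k_0^{-1/4}+C\sum_{j\ge0}\uk_j^{-1/4}\le Ck_0^{-1/8}.
\end{equation}
So for large $k_0$ the construction can be continued indefinitely.

In addition, $\Delta_n\to0$. To see this, fix $j<n$. The distortion of an arc of
generation $n$ is at most $C\sum_{i\ge j}\uk_i^{-1/4}$ plus the oscillation over
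that arc of $\ln|\beta_\lambda|$, taken at the time of its ancestor in
generation $j$. There are finitely many such ancestors, and $\ln|\beta_\lambda|$
is continuous on each. Arcs of generation $n$ have length at most $2^{-n}|I_0|$.
So the second term tends to $0$ uniformly as $n\to\infty$. Then let
$j\to\infty$.

Let $\PP$ be normalized Lebesgue measure on $I_0$. We ignore the countably many
endpoints of intervals. Let $\cF_n$ be generated by the arcs of generations
$0,\dots,n$, and let $\nu(\lambda)$ be the first $n$ such that $\lambda$ lies in
no arc of generation $n$. On $\{\nu>n\}$, let $k_n$ and $s_n$ be the size and
the time of the arc of generation $n$ that contains $\lambda$. Let
$\mathcal G_n\subset\{\nu>n\}$ be the event that $\lambda$ lies in a good
subinterval $J$ of this arc. On all of $\mathcal G_n$ we write $k_{n+1}=k_J$.

\medskip
\noindent\emph{Step 2: most points survive.}
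Since $\langle F^{-\gamma}\rangle=1-\gamma\chi+O(\gamma^2)$, we can fix
$\gamma>0$ with $\langle F^{-\gamma}\rangle<e^{-\gamma\chi/2}$. For large $k_0$,
\eqref{equi}, \eqref{child} and \eqref{dist} give
\[
\EE\big[k_{n+1}^{-\gamma}{\bf1}_{\mathcal G_n}\big|\cF_n\big]
\le e^{-\gamma\chi/2}k_n^{-\gamma}\qquad\text{on }\{\nu>n\}.
\]
As $\{\nu>n+1\}\subset\mathcal G_n$, induction gives
$\EE[k_{n+1}^{-\gamma}{\bf1}_{\mathcal G_n}]\le
e^{-\gamma\chi(n+1)/2}k_0^{-\gamma}$. If $\nu=n+1$, then either $\lambda$ lies
in a piece that is not good, or $k_{n+1}<\uk_{n+1}$. By Lemma \ref{cut}(1) and
Markov's inequality,
\[
\PP(\nu=n+1)\le C\uk_n^{-\kappa/4}+k_0^{-\gamma/2}e^{-\gamma\chi(n+1)/4}.
\]
Summing over $n$ yields $\PP(\nu<\infty)\le Ck_0^{-\delta_0}$ with
$\delta_0:=\min(\kappa/8,\gamma/2)$. It remains to prove \eqref{rates} almost
surely on $\{\nu=\infty\}$.

\medskip
\noindent\emph{Step 3: the growth rate.}
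Let $\zeta_n:=\ln(k_{n+1}/k_n)$ on $\{\nu>n+1\}$ and $\zeta_n:=0$ elsewhere.
These variables are uniformly bounded, by \eqref{child}. The series
$\sum_n\PP(\nu=n+1|\cF_n)$ has expectation at most $1$, so its terms tend to $0$
a.s. Since also $\uk_n\to\infty$ and $\Delta_n\to0$, \eqref{equi} and
\eqref{child} show that
\[
\EE[\zeta_n|\cF_n]\to\langle\ln F\rangle=\chi\qquad
\text{a.s.\ on }\{\nu=\infty\}.
\]
By Lemma \ref{mart}(1), $n^{-1}\ln k_n\to\chi$ a.s.\ on this event. Put
$\Gamma_n:=k_0+\dots+k_n$. Then $n^{-1}\ln\Gamma_n\to\chi$ too. By \eqref{arc}
and \eqref{mult},
\[
K_n=(1+o(1))k_n,\qquad \theta_n=(1+o(1))\Gamma_n/m .
\]
This proves the first part of \eqref{rates}. By \eqref{child},
$\limsup k_{n+1}/k_n\le\Lambda$, and hence
$\limsup\Gamma_{n+1}/\Gamma_n\le\Lambda$.

\medskip
\noindent\emph{Step 4: runs of large multipliers.}
Fix $1<\Lambda_1<\Lambda_2<\Lambda$ and an integer $l\ge1$. Let
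\[
\mathcal A_j:=\{\nu\le j+1\}\cup\{\nu>j+1,\ k_{j+1}\ge\Lambda_1k_j\}
\in\cF_{j+1}.
\]
For large $j$, \eqref{child} shows that $\mathcal A_j$ contains every point of
$\{\nu>j\}$ with $F(\theta_j)>\Lambda_2$. Apply \eqref{equi} to
$\varphi(z)=\min\{1,\max\{z-\Lambda_2,0\}\}$. The number
$\varepsilon:=\langle\varphi(F)\rangle/2$ is positive, and we obtain
$\PP(\mathcal A_j|\cF_j)\ge\varepsilon$ for all large $j$. Put
\[
\mathcal B_n:=\{\nu>n,\ \Gamma_n\ge e^{\chi/2}\Gamma_{n-1}\},\qquad
\mathcal C_n:=\mathcal B_n\cap\mathcal A_n\cap\dots\cap\mathcal A_{n+l-1}.
\]
For large $n$ we have $\PP(\mathcal C_n|\cF_n)\ge\varepsilon^l$ on
$\mathcal B_n$. By Step 3, infinitely many $\mathcal B_n$ occur a.s.\ on
$\{\nu=\infty\}$. By Lemma \ref{mart}(2), so do infinitely many $\mathcal C_n$.
On $\mathcal C_n\cap\{\nu=\infty\}$,
\[
\Gamma_{n+l}\ge\Lambda_1(\Gamma_{n+l-1}-\Gamma_{n-1}),\qquad
\Gamma_{n+l-1}\ge lk_n\ge l\,(e^{\chi/2}-1)\Gamma_{n-1}.
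\]
Hence $\limsup\Gamma_{n+1}/\Gamma_n\ge\Lambda_1(1-C/l)$. Letting $l\to\infty$
and $\Lambda_1\uparrow\Lambda$ along sequences finishes the proof.
\end{proof}

\subsection{Typical Large Solutions}

We measure the size of a state by the energy
\[
V(x,y):=x-\ln x+y-\ln y,
\]
whose sublevel sets exhaust the open quadrant by compact sets. The flow of
\eqref{LV} preserves the measure $d\mu=dx\,dy/(xy)$, and
$\mu\{V\le R\}\asymp R^2$ for large $R$. If $V\to\infty$ along a solution, let
$2\pi N(t)$ be a continuous polar angle of $(\ln x(t),\ln y(t))$, defined for
large $t$. Thus $N(t)$ counts the population cycles.

\begin{theorem}\label{main}
Let {\bf(A)} and {\bf(B)} hold, so that $\chi>0$ and $\Lambda>1$. Let $E$ be the
set of initial data for which the solution of \eqref{LV} has the following
properties.
\begin{description}
\item[(1)] $\displaystyle\lim_{t\to\infty}\frac{\ln V(x(t),y(t))}{\ln t}=1$ and
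$\displaystyle\lim_{t\to\infty}\frac{\ln V(x(t),y(t))}{N(t)}=\chi$.
\item[(2)] As $t\to\infty$, the sets of limit points of
\[
\frac1t\int_0^td(s)x(s)\,ds\qquad\text{and}\qquad
\frac1t\int_0^tb(s)y(s)\,ds
\]
are $[\bar c/\Lambda,\bar c]$ and $[\bar a,\Lambda\bar a]$ respectively.
\end{description}
Then there is $\delta>0$ such that, for all large $R$,
\begin{equation}\label{density}
\big|(0,R)^2\setminus E\big|\le CR^{2-\delta},\qquad
\mu\big(\{V\le R\}\setminus E\big)\le CR^{2-\delta}.
\end{equation}
\end{theorem}

\begin{proof}
The set $E$ is Borel. We show first that it contains the solutions given by
Lemma \ref{walk}, and then cover most initial data by admissible arcs.

\medskip
\noindent\emph{Step 1: property (1).}
Take a solution as in Lemma \ref{walk}. Since $\theta_{n-1}<s_n<\theta_n$,
\eqref{rates} and Lemma \ref{cycle}(1) give, for $\tau\in[s_n,s_{n+1}]$,
\[
\ln\tau=\chi n+o(n),\qquad \ln H=\chi n+o(n),\qquad \arg(u,v)=2\pi n+O(1).
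\]
The difference $(u,v)-(\ln x,\ln y)$ is bounded. So $V\asymp H$, and the two
polar angles differ by a bounded amount once $H$ is large. As $\tau/t\to\bar a$,
property (1) follows.

\medskip
\noindent\emph{Step 2: property (2).}
Consider the increasing functions
\[
U(\tau):=\int_0^tb\,y\,ds=\int_0^\tau rY,\qquad
W(\tau):=\int_0^td\,x\,ds=\int_0^\tau X .
\]
Integration of \eqref{NF} gives $U=\beta-Y+u(0)$ and $W=X-\alpha-v(0)$. Since
$\ln K_n=O(n)$, parts (2) and (3) of Lemma \ref{cycle} show that on
$J_n:=[\theta_n+Cn,\theta_{n+1}-Cn]$, for large $n$,
\begin{align*}
U&=\theta_{n+1}+O(n)=(1+o(1))\theta_{n+1},\\
W&=Q(\theta_n)+O(n)=(m+o(1))\theta_n .
\end{align*}
As $\tau$ crosses $J_n$, the ratio $U/\tau$ therefore passes from
$\theta_{n+1}/\theta_n$ down to $1$, and $W/\tau$ passes from $m$ down to
$m\theta_n/\theta_{n+1}$, up to factors $1+o(1)$.

In the gap between $J_{n-1}$ and $J_n$ we have $\tau=(1+o(1))\theta_n$. By the
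monotonicity of $U$ and $W$, each ratio stays between its values at the ends of
the gap, again up to factors $1+o(1)$. By \eqref{rates},
\[
\liminf\frac U\tau=1,\quad \limsup\frac U\tau=\Lambda,\quad
\liminf\frac W\tau=\frac m\Lambda,\quad \limsup\frac W\tau=m .
\]
The ratios are continuous, so all intermediate values are limit points.
Multiplying by $\tau/t\to\bar a$, and using $m\bar a=\bar c$, we get property
(2).

\medskip
\noindent\emph{Step 3: the bound for $\mu$.}
At time $0$ we have $d\mu=du\,dv$, and $\{V\le R\}$ lies in the square
$-R-C\le u,v\le\ln R+C$. The part of this square where $\max(u,v)>-R^{3/4}$ has
measure $O(R^{7/4})$. The rest is mapped by $(u,v)\mapsto(\xi,\eta)$ into
$\mathcal Q:=[R^{3/4},2R]^2$.

For $(\xi,\eta)\in\mathcal Q$ the equations $u=e^v-\eta$, $v=e^u-\xi$ have a
unique solution with $u,v\le-1$, by the contraction principle. It depends
smoothly on $(\xi,\eta)$, and $|\partial(\xi,\eta)/\partial(u,v)|=1-Z\ge1/2$.
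These states are deep, because $u,v\le1-R^{3/4}$ and $H\le4R$.

Cut each segment $\{\xi=\mathrm{const}\}$ of $\mathcal Q$ into intervals with
lengths in $[R^{1/4},2R^{1/4}]$, and take $\lambda=\eta$. Then
$\alpha_\lambda=0$ and $\beta_\lambda=1$. Each interval is thus an admissible
arc at time $0$, with distortion $0$ and size between $R^{3/4}$ and $CR$. By
Lemma \ref{walk}, Steps 1 and 2, and Fubini's theorem,
\[
\mu\big(\{V\le R\}\setminus E\big)\le CR^{7/4}+CR^{2-3\delta_0/4}.
\]

\noindent\emph{Step 4: the bound for Lebesgue measure.}
These initial data lie in the middle of an outbreak. The function $r$ is $C^2$
with bounded derivatives on some interval $(0,\varepsilon_0)$, and we use its
right limit at $0$. Take the coordinates $S,\sigma$ from the proof of Lemma
\ref{cycle}, at time $0$. The area element $dx\,dy$ is a constant multiple of
$Sw(1-w)\,dS\,d\sigma$, and $S\le CR$ on $(0,R)^2$. The points of the square
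with $S<R^{3/4}$ or $|\sigma|>\ln R$ have area $O(R^{3/2})$. Cover the rest by
non-overlapping segments
\[
\sigma=\mathrm{const},\qquad \lambda:=S\in[S_0,S_0+R^{1/4}],\qquad
R^{3/4}\le S_0\le CR .
\]

On such a segment we repeat Steps 2 and 3 of the proof of Lemma \ref{cycle},
with $\tau_1=\theta=0$, with $\lambda$ in place of the large parameter $K$, and
with $s^+=2\rho S_0$. Since $|\sigma(0)|\le2\ln\lambda$, we again have
$\tau_2=O(\lambda^{-1}\ln\lambda)$, and \eqref{tau2} holds. The only change is
in the initial data for \eqref{TL}, which are now $T=0$ and $L=1/\lambda$. Thus
at $\tau_2$
\[
T=O(\lambda^{-2}\ln\lambda),\qquad L=\lambda^{-1}+O(\lambda^{-2}\ln\lambda).
\]
By \eqref{exact} and \eqref{quiet}, at time $s^+$ all solutions of the segment
are deep, $H\asymp S_0$, and
\[
\alpha_\lambda=O(1/\lambda),\qquad
\beta_\lambda=g(0+)+O(\lambda^{-1}\ln\lambda).
\]
So the segment is an admissible arc at time $s^+$. Its size is $k\asymp S_0$,
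its image under $\theta$ has length $\asymp R^{1/4}$, and its distortion is
$O(k^{-1}\ln k)\le k^{-1/4}$. Along the segment the factor $S$ in the area
element varies by at most a factor $2$. Lemma \ref{walk}, Steps 1 and 2, and
Fubini's theorem give
\[
\big|(0,R)^2\setminus E\big|\le CR^{3/2}+CR^{2-3\delta_0/4}.
\]
This proves \eqref{density} with $\delta=\min(1/4,3\delta_0/4)$.
\end{proof}

\begin{corollary}
Under {\bf(A)} and {\bf(B)}, every solution starting in $E$ satisfies
\begin{align*}
\liminf_{t\to\infty}\frac{\ln x(t)}t&=-(\Lambda-1)\bar a,&
\limsup_{t\to\infty}\frac{\ln x(t)}t&=0,\\
\liminf_{t\to\infty}\frac{\ln y(t)}t&=-(1-1/\Lambda)\bar c,&
\limsup_{t\to\infty}\frac{\ln y(t)}t&=0 .
\end{align*}
\end{corollary}

\begin{proof}
Use property (2) and the identities
\[
\ln\frac{x(t)}{x(0)}=\int_0^t(a-by)\,ds,\qquad
\ln\frac{y(t)}{y(0)}=\int_0^t(dx-c)\,ds.\qedhere
\]
\end{proof}

\subsection{Analytic and Generic Coefficients}

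We now verify {\bf(B)}. We use the sublevel form of van der Corput's lemma
\cite{CCW}: if $j\ge1$ and a $C^j$ function $h$ satisfies
$|h^{(j)}|\ge\varepsilon_1$ on an interval, then on that interval
\begin{equation}\label{vdc}
\big|\{|h|\le\varepsilon\}\big|\le C_j(\varepsilon/\varepsilon_1)^{1/j}.
\end{equation}
A function is \emph{analytic quasi-periodic} if it equals $\mathsf h(\omega t)$,
where $\mathsf h$ is real-analytic on a torus $\mathbb T^n$ and $\omega\in\R^n$.
This includes analytic periodic functions.

\begin{theorem}\label{analytic}
Let the coefficients be analytic quasi-periodic and satisfy {\bf(A)}. If
$f\equiv1$, then the law of averages \eqref{law} holds for every positive
solution. If $f\not\equiv1$, then the conclusions of Theorem \ref{main} hold. In
particular, all initial data outside a set of density zero then give escaping
solutions for which neither limit in \eqref{law} exists.
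\end{theorem}

\begin{proof}
By Theorems \ref{reducible} and \ref{main}, it is enough to prove {\bf(B)} when
$f\not\equiv1$. Write the four coefficients as functions
$\mathsf a,\mathsf b,\mathsf c,\mathsf d$ on one torus. Passing to a subtorus,
we may assume that every orbit $z+\omega\R$ is dense. Then
$D(t)=\mathsf D(\omega t)$, where
\[
\mathsf D(z)=\int_0^\infty\mathsf d(z-\omega s)
\exp\Big(-\int_0^s\mathsf a(z-\omega s_1)\,ds_1\Big)ds .
\]
For real $z$ the inner integral is at least $\bar as/2-C$. In a thin complex
neighborhood of the torus its real part is at least $\bar as/4-C$. So the outer
integral converges uniformly there, and $\mathsf D$ is analytic. The same
applies to $B$. Hence $f(t)=\mathsf f(\omega t)$ with $\mathsf f$ analytic, and
$\mathsf f$ is not constant by Lemma \ref{basic}(3).

For each $z$, the analytic function $t\mapsto\mathsf f(z+\omega t)$ is not
constant, since the orbit is dense. So one of its derivatives is nonzero at
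$t=0$. By compactness of the torus there are $n_0\ge1$ and $\varepsilon_1>0$
such that
\[
\max_{0\le j\le n_0}|f^{(j+1)}(t)|\ge2\varepsilon_1\qquad\text{for all }t,
\]
where the derivatives are taken in $t$. Each derivative of $f$ is bounded. So
every unit interval splits into a bounded number of intervals, on each of which
$|f^{(j+1)}|\ge\varepsilon_1$ for some $j\le n_0$. If $j=0$, such an interval
does not meet $\{|df/dt|\le\varepsilon\}$ for $\varepsilon<\varepsilon_1$. If
$j\ge1$, we apply \eqref{vdc} to $df/dt$. This gives {\bf(B)} with
$\Sigma=\emptyset$ and $\kappa=1/n_0$.
\end{proof}

\begin{corollary}
Fix a period. Among the $C^2$ coefficients of that period which satisfy
{\bf(A)}, the conclusions of Theorem \ref{main} hold on an open dense set in the
$C^2$ topology.
\end{corollary}

\begin{proof}
If all critical points of $f$ are nondegenerate, then {\bf(B)} holds with
$\kappa=1$. This condition is open, since $f\in C^2$ depends continuously on the
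coefficients. To prove density we may start from $C^\infty$ coefficients. Choose
a periodic $\tilde p$, close to $p$ in $C^3$, such that $\tilde p/q$ has only
nondegenerate critical points. Replace $a$ by
\[
\tilde a:=\tilde p+\frac d{dt}\ln\frac{\tilde p}{d(t)},
\]
which is close to $a$ in $C^2$. The function $\tilde D:=d/\tilde p$ is a bounded
solution of $d\tilde D/dt=d-\tilde a\tilde D$. By Lemma \ref{basic}(1), the new
function $f$ is a constant multiple of $\tilde p/q$.
\end{proof}

\begin{remark}
Suppose that $b,c,d$ are constant. Then $q=c$ and $dp/dt=p(a-p)$, so $f\equiv1$
only if $a$ is constant. Hence every nonconstant analytic quasi-periodic growth
rate with positive mean destroys the law of averages for most large solutions.
An example is $a(t)=\bar a(1+\varepsilon\cos t)$, however small
$\varepsilon\neq0$ may be.
\end{remark}

\begin{remark}
Consider Volterra's fishery with a closed season, which is the model of
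\cite{PZ}. Here $b,d$ are constant, and $(a,c)$ alternates periodically between
$(a_0,c_0)$ and $(a_0-h,c_0+h)$, where $0<h<a_0$ and $c_0>0$. On each closed
season interval, $p$ and $q$ are analytic and satisfy $dp/dt=p(a-p)$ and
$dq/dt=q(q-c)$. Suppose that $p/q$ were constant on a subinterval. Then
$p+q=a+c$ there, so $p$ would be constant and equal to $a$. This is impossible,
since \eqref{DB} gives $a_0-h<p<a_0$. So $df/dt$ has only zeros of finite order
in each season, and {\bf(B)} follows from \eqref{vdc}. Theorem \ref{main}
therefore applies for all lengths of the two seasons.
\end{remark}

\section{Conclusions and Further Remarks}

For Volterra's system with analytic periodic or quasi-periodic coefficients, the
function $f$ decides whether the law of averages survives. If $f\equiv1$, it
holds for all solutions. Otherwise most large solutions escape, with a growth
rate $\chi$ per cycle, and their time averages oscillate over intervals
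determined by $\Lambda$. The oscillation is one-sided: in the limit the prey
average never exceeds Volterra's value, and the predator average never falls
below it. The substitution $(x,y,t)\mapsto(y,x,-t)$ preserves the form of
\eqref{LV} and both assumptions, with $f(t)$ replaced by $1/f(-t)$. So most
large solutions also escape in backward time.

Density one cannot in general be improved to full measure, because invariant
tori persist under weak smooth periodic forcing \cite{Ha}. We do not know
whether the complement of $E$ has finite $\mu$-measure, and we have not tried to
optimize $\delta$. Condition {\bf(B)} also excludes smooth systems for which $f$
is constant on some interval but not everywhere. An outbreak during such an
interval does not give the expansion used in Lemma \ref{cut}, and that case
remains open.

\begin{thebibliography}{99}

\bibitem{BMYY} J. Bao, X. Mao, G. Yin and C. Yuan, Competitive Lotka--Volterra
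population dynamics with jumps, \emph{Nonlinear Anal.} 74 (2011), 6601--6616.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der
Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} 12 (1999),
981--1015.

\bibitem{Co} B. D. Coleman, Nonautonomous logistic equations as models of the
adjustment of populations to environmental change, \emph{Math. Biosci.} 45
(1979), 159--173.

\bibitem{Cu} J. M. Cushing, Periodic time-dependent predator-prey systems,
\emph{SIAM J. Appl. Math.} 32 (1977), 82--95.

\bibitem{DS} J. De Simoi, Fermi acceleration in anti-integrable limits of the
standard map, \emph{Comm. Math. Phys.} 321 (2013); arXiv:1204.5667.

\bibitem{DZ} R. Dieckerhoff and E. Zehnder, Boundedness of solutions via the
twist-theorem, \emph{Ann. Scuola Norm. Sup. Pisa} 14 (1987), 79--95.

\bibitem{DHZ} T. Ding, H. Huang and F. Zanolin, A priori bounds and periodic
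solutions for a class of planar systems with applications to Lotka--Volterra
equations, \emph{Discrete Contin. Dyn. Syst.} 1 (1995), 103--117.

\bibitem{Do} D. Dolgopyat, Bouncing balls in non-linear potentials,
\emph{Discrete Contin. Dyn. Syst.} 22 (2008), 165--182.

\bibitem{GRT} V. Gelfreich, V. Rom-Kedar and D. Turaev, Oscillating mushrooms:
adiabatic theory for a non-ergodic system, \emph{J. Phys. A} 47 (2014);
arXiv:1305.2624.

\bibitem{GV} J. Grasman and E. Veling, An asymptotic formula for the period of a
Volterra--Lotka system, \emph{Math. Biosci.} 18 (1973), 185--189.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, 1980.

\bibitem{Ha} A. R. Hausrath, Periodic integral manifolds for periodically forced
Volterra--Lotka equations, \emph{J. Math. Anal. Appl.} 87 (1982), 474--488.

\bibitem{HM} A. R. Hausrath and R. F. Man\'asevich, Periodic solutions of a
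periodically perturbed Lotka--Volterra equation using the Poincar\'e--Birkhoff
theorem, \emph{J. Math. Anal. Appl.} 157 (1991), 1--9.

\bibitem{HS} A. Hening and E. Strickler, On a predator-prey system with random
switching that never converges to its equilibrium, \emph{SIAM J. Math. Anal.} 51
(2019), 3625--3640.

\bibitem{KZ} D. Karagulyan and J. Zhou, Exponential Fermi acceleration in a
switching billiard, arXiv:2110.11530.

\bibitem{KO} M. Kunze and R. Ortega, Escaping orbits are rare in the
quasi-periodic Fermi--Ulam ping-pong, \emph{Ergodic Theory Dynam. Systems} 40
(2020), 975--991.

\bibitem{LL} S. Laederich and M. Levi, Invariant curves and time-dependent
potentials, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 365--378.

\bibitem{LMZ} J. L\'opez-G\'omez, E. Mu\~noz-Hern\'andez and F. Zanolin,
Subharmonic solutions for a class of predator-prey models with degenerate
weights in periodic environments, arXiv:2212.11280.

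\bibitem{PZ} M. Pireddu and F. Zanolin, Chaotic dynamics in the Volterra
predator-prey model via linked twist maps, \emph{Opuscula Math.} 28 (2008);
arXiv:0805.4367.

\bibitem{Pu} L. D. Pustyl'nikov, Stable and oscillating motions in nonautonomous
dynamical systems II, \emph{Trudy Moskov. Mat. Obshch.} 34 (1977), 3--103.

\bibitem{STR} K. Shah, D. Turaev and V. Rom-Kedar, Exponential energy growth in
a Fermi accelerator, \emph{Phys. Rev. E} 81 (2010), 056205.

\bibitem{TDHS} Y. Takeuchi, N. H. Du, N. T. Hieu and K. Sato, Evolution of
predator-prey systems described by a Lotka--Volterra equation under random
environment, \emph{J. Math. Anal. Appl.} 323 (2006), 938--957.

\bibitem{V} V. Volterra, \emph{Le\c cons sur la th\'eorie math\'ematique de la
lutte pour la vie}, Gauthier-Villars, 1931.

\bibitem{Zh} J. Zhou, A rectangular billiard with moving slits,
\emph{Nonlinearity} 33 (2020), 1542--1571.

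\end{thebibliography}
\end{document}
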